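\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hessian estimates by a two-point argument]{A two-point proof of the
Hessian estimate for special Lagrangian equations with large phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short maximum principle proof of the interior Hessian estimate of
Warren and Yuan for the special Lagrangian equation with critical or
supercritical phase. The bound is explicit, does not depend on the phase, and
holds in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove, by elementary calculus, an interior
Hessian estimate for solutions of
\begin{equation}
\sum_{i=1}^{n}\arctan\lambda_{i}=\Theta,\label{eq}
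\end{equation}
where $\lambda_{1},\dots,\lambda_{n}$ denote the eigenvalues of $D^{2}u$ and
the constant phase satisfies $|\Theta|\geq(n-2)\pi/2$.

Harvey and Lawson [HL] introduced (\ref{eq}) as the condition for the gradient
graph $(x,Du(x))$ to be special Lagrangian, and hence volume minimizing, in
$\mathbb{C}^{n}$. The value $|\Theta|=(n-2)\pi/2$ is called critical. In
dimension three the critical equation reads $\sigma_{2}(D^{2}u)=1$.

Our main result is the following.

\begin{theorem}\label{Thess}
Suppose that $n\geq2$, $|\Theta|\geq(n-2)\pi/2$, and
$u\in C^{3}(B_{R}(0))$ solves (\ref{eq}). Then
\[
|D^{2}u(0)|\leq C(n)\exp\Big[C(n)\sup_{B_{R}(0)}|Du|^{2}/R^{2}\Big].
\]
\end{theorem}

The case $n=3$ contains the main theorem of Warren and Yuan
[WY3, Theorem 1.1]. With $m=\sup_{B_{R}(0)}|Du|/R$, their two bounds for
$|D^{2}u(0)|$ are
\[
C(3)\exp\Big[C(3)\Big(\cot\frac{|\Theta|-\pi/2}{3}\Big)^{2}m^{7}\Big]
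\quad\text{and}\quad
C(3)\exp\big\{C(3)\exp\big[C(3)m^{3}\big]\big\}.
\]
The first follows because $m^{2}\leq1+m^{7}$ and because $|\Theta|<3\pi/2$
makes the squared cotangent at least $1/3$. The second follows from
$m^{2}\leq1+m^{3}\leq\exp(m^{3})$. The critical phase bound
$C(3)\exp[C(3)m^{3}]$ of [WY1], which is an ingredient in [WY3], is a
consequence as well.

A related argument recovers the gradient estimate [WY3, Theorem 1.3], in the
known form without an additive constant (see [Y2] and [LWe, Section 1]). It is
not used in the proof of Theorem \ref{Thess}.

\begin{theorem}[{[WY3], [Y2]}]\label{Tgrad}
Under the hypotheses of Theorem \ref{Thess},
\[
|Du(0)|\leq\frac{9n}{R}\osc_{B_{R}(0)}u.
\]
\end{theorem}

Interior Hessian estimates of this kind begin with the work of Heinz [H] in
dimension two. For $n\geq3$ they fail for the Monge-Amp\`{e}re equation, by the
examples of Pogorelov [P], and for (\ref{eq}) with $|\Theta|<(n-2)\pi/2$, by
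those of Nadirashvili-Vl\u{a}du\c{t} [NV] and Wang-Yuan [WdY1]. The proofs in
[WY1] and [WY3] rest on a Jacobi inequality for
$\ln\sqrt{1+\lambda_{\max}^{2}}$ and on the mean value and Sobolev inequalities
of Michael-Simon [MS]. Wang and Yuan [WdY2] streamlined that method and carried
it to all $n\geq3$. In place of our exponent $2$ they have $2n-2$, and $2n-4$
at the critical phase. Zhou [Z] worked with a Jacobi inequality for the trace
of the Hessian. For strictly supercritical phases, where solutions are
semiconvex, there are further proofs by C.~Li [L] and Ding [D]. Shankar [S]
removed the Michael-Simon inequalities in the full range of large phases. He
combines the Jacobi inequality with an Alexandrov type theorem, Savin's small
perturbation theorem and compactness, so his constant is not explicit.

The closest work to ours is that of Hung, Liu and Trudinger [HLT] on the
$\sigma_{2}$ and Monge-Amp\`{e}re equations. By a three-point maximum principle
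they reprove and extend the estimate of Li-Wu [LWu] for $\sigma_{2}=1$ in all
dimensions. This covers the case $n=3$, $|\Theta|=\pi/2$ of Theorem
\ref{Thess}. They also describe an earlier two-point argument of their own for
the same two equations. The strategy of bounding the Hessian by a localized
multi-point maximum principle is theirs. Their test function already has a
logarithmic profile and a quadratic localization, and apart from the placement
of the latter, ours is a normalized limit of it as two of the three points
merge. The Taylor remainder in our function is, for fixed $y$, the auxiliary
function of Guan-Qiu [GQ], which is also used in [S]. The proof of Theorem
\ref{Tgrad} follows the method of Ishii-Lions [IL], which Li and Wei [LWe]
applied to subcritical phases.

The idea of the proof is this. We compare the remainder
$u(y)-u(x)-Du(x)\cdot(y-x)$ with a barrier $\omega(r)+ar|y|^{2}$, where
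$r=|y-x|$. The barrier depends on $x$ only through $r$. So at a positive
maximum of the difference, the chord $y-x$ is an exact eigenvector of
$D^{2}u(x)$. Convexity of the level set of (\ref{eq}) then reduces the second
derivative test to a comparison of two sums of $n$ arctangents. The $n-1$
directions across the chord cost at most $2ar$ each, since $\arctan$ is
$1$-Lipschitz. The direction of the chord gains $2nar$ by the choice of
$\omega$, which is a contradiction. The eigenvector property and this scalar
comparison are the new points, and they treat all large phases at once.

The equation is differentiated only once. We need no Jacobi inequality, no
integration over the gradient graph and no regularity theory. Beyond calculus
and linear algebra, we quote only Birkhoff's theorem on doubly stochastic
matrices. We do not claim that the exponent $2$ is optimal; in dimension two it
can be lowered to $1$ [WY2].

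\medskip
\textbf{Notation.} Subscripts on $u$ are partial derivatives, and other
subscripts are labels or components. Eigenvalues are \emph{not} ordered unless
we say so. We write $B_{r}=B_{r}(0)$, and $C(n)$ stands for a positive
dimensional constant that may change from one occurrence to the next.

\section{Preliminaries}

Put $f(\lambda)=\sum_{i}\arctan\lambda_{i}$ for $\lambda\in\mathbb{R}^{n}$. For
a symmetric matrix $A$, let $F(A)$ be the value of $f$ at the eigenvalues of
$A$. Being a continuous argument of $\det(I+\sqrt{-1}A)$, the function $F$ is
smooth, and
\begin{equation}
\frac{d}{dt}\Big|_{t=0}F(A+tP)=\tr\big[(I+A^{2})^{-1}P\big].\label{lin}
\end{equation}
Since each arctangent is less than $\pi/2$, we also have
\begin{equation}
f(\lambda)\geq(n-2)\pi/2\quad\Longrightarrow\quad
\lambda_{i}+\lambda_{j}\geq0\ \text{ for }i\neq j.\label{pair}
\end{equation}

The convexity in the next lemma is due to Yuan [Y1, Lemma 2.1]. We include a
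proof, through the known concavity of the cotangent of the total angle
(cf.\ [T]).

\begin{lemma}\label{Lconv}
Let $(n-2)\pi/2\leq\Theta<n\pi/2$. Then
$\Gamma=\{\lambda\in\mathbb{R}^{n}:f(\lambda)\geq\Theta\}$ is convex.
Moreover:
\begin{enumerate}
\item[(a)] if $f(\lambda)=\Theta$ and
$\sum_{i}\tau_{i}/(1+\lambda_{i}^{2})=0$, then $f(\lambda+\tau)\leq\Theta$;
\item[(b)] if $F(A)=\Theta$, then $f(A_{11},\dots,A_{nn})\geq\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_{i}=\cot\alpha_{i}$ with $0<\alpha_{i}<\pi$. On the set
$U_{k}=\{\lambda\in\mathbb{R}^{n}:\alpha_{1}+\dots+\alpha_{k}<\pi\}$ define
$c_{k}=\cot(\alpha_{1}+\dots+\alpha_{k})$. Then $U_{1}=\mathbb{R}^{n}$,
$c_{1}=\lambda_{1}$, and
\[
U_{k+1}=\{\lambda\in U_{k}:c_{k}+\lambda_{k+1}>0\},\qquad
c_{k+1}=\lambda_{k+1}-\frac{1+\lambda_{k+1}^{2}}{c_{k}+\lambda_{k+1}}.
\]
On $\{w>0\}$ the function $(1+t^{2})/w$ is convex in $(t,w)$ and decreasing in
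$w$. By induction, each $U_{k}$ is convex and each $c_{k}$ is concave. The set
$\{f>\Theta\}$ equals $U_{n}$ at the critical phase, and equals
$\{\lambda\in U_{n}:c_{n}>\cot(n\pi/2-\Theta)\}$ otherwise. Hence it is convex,
and so is its closure $\Gamma$.

In (a), the point $\lambda+\tau$ lies on the tangent plane of $\partial\Gamma$
at $\lambda$. This plane supports $\Gamma$, so it misses the open subset
$\{f>\Theta\}$.

In (b), let $\mu_{j}$ be the eigenvalues of $A$. Then
$A_{ii}=\sum_{j}O_{ij}^{2}\mu_{j}$ for an orthogonal matrix $O$, and the matrix
$(O_{ij}^{2})$ is doubly stochastic. By Birkhoff's theorem [HJ, Section 8.7],
every doubly stochastic matrix is a convex combination of permutation matrices.
So the diagonal of $A$ is a convex combination of permutations of $\mu$, all of
which lie in $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{Thess}}

Replacing $u$ by $-u$ if necessary, we take $\Theta\geq(n-2)\pi/2$. By
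considering $u(\rho x)/\rho^{2}$ and letting $\rho\uparrow R$, we may assume
that $R=1$ and that $u$ is $C^{3}$ on $\overline{B_{1}}$. Set
\[
a=1+8\sup_{B_{1}}|Du|,\qquad\varepsilon=\frac{1}{32na},\qquad
\delta=\frac{\varepsilon}{3a}e^{-8na^{2}},\qquad
\omega(r)=\varepsilon r\ln\Big(1+\frac{r}{\delta}\Big).
\]
We claim that for all $x,y\in\overline{B_{1}}$, with $r=|y-x|$,
\begin{equation}
\Phi(x,y):=u(y)-u(x)-Du(x)\cdot(y-x)-\omega(r)-ar|y|^{2}\leq0.\label{claim}
\end{equation}
Suppose not, and let $(x,y)$ be a point where $\Phi$ attains its positive
maximum.

\medskip
Step 1. \emph{The maximum is interior.} We have $r>0$, since $\Phi$ vanishes
on the diagonal. The terms of $\Phi$ involving $u$ add up to at most
$2r\sup|Du|\leq ar/4$. Hence
$\varepsilon\ln(1+r/\delta)+a|y|^{2}<a/4$, which gives
\begin{equation}
|y|<\frac{1}{2},\qquad
s:=r+\delta<\delta e^{a/(4\varepsilon)}=\frac{\varepsilon}{3a}<\frac{1}{2}.
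\label{loc}
\end{equation}
Thus $x,y\in B_{1}$, and $\Phi$ is $C^{2}$ near $(x,y)$.

\medskip
Step 2. \emph{The derivative tests.} The condition $D_{x}\Phi=0$ reads
\[
D^{2}u(x)(y-x)=\frac{\omega'(r)+a|y|^{2}}{r}\,(y-x).
\]
We can therefore rotate the coordinates about the origin so that
\begin{equation}
y-x=re_{1},\qquad
D^{2}u(x)=\operatorname{diag}(\lambda_{1},\dots,\lambda_{n}),\qquad
\lambda_{1}=\frac{\omega'(r)+a|y|^{2}}{r}.\label{eig}
\end{equation}
Put $\tau_{i}=ru_{1ii}(x)$. The second derivatives of $\Phi$ in the directions
$(e_{1},0)$, $(0,e_{1})$ and $(e_{i},e_{i})$ are nonpositive. Along these lines
the distance between the two points is $r-t$, $r+t$ and $r$ respectively, and
we find
\begin{align}
\lambda_{1}-\tau_{1}-\omega''(r)&\leq0,\label{vx}\\
u_{11}(y)-\omega''(r)-4ay_{1}-2ar&\leq0,\label{vy}\\
u_{ii}(y)-\lambda_{i}-\tau_{i}-2ar&\leq0.\label{vxy}
\end{align}
By (\ref{lin}), differentiating (\ref{eq}) in the direction $e_{1}$ at $x$
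gives $\sum_{i}\tau_{i}/(1+\lambda_{i}^{2})=0$. The two parts of Lemma
\ref{Lconv} now yield
\[
\sum_{i=1}^{n}\arctan(\lambda_{i}+\tau_{i})\leq\Theta\leq
\sum_{i=1}^{n}\arctan u_{ii}(y).
\]
Since $\arctan$ is increasing and $1$-Lipschitz, (\ref{vxy}) for
$i=2,\dots,n$ leaves us with
\begin{equation}
\arctan(\lambda_{1}+\tau_{1})-\arctan u_{11}(y)\leq2(n-1)ar.\label{cost}
\end{equation}

\medskip
Step 3. \emph{The gain along the chord.} Using
$\ln(s/\delta)\geq1-\delta/s=r/s$, we compute
\[
\omega'(r)=\varepsilon\ln\frac{s}{\delta}+\frac{\varepsilon r}{s}
\geq\frac{2\varepsilon r}{s},\qquad
\omega''(r)=\frac{2\varepsilon}{s}-\frac{\varepsilon r}{s^{2}}.
\]
Set
\[
p=\frac{2\varepsilon}{s}+4ay_{1},\qquad q=\frac{\varepsilon r}{s^{2}}-2ar.
\]
Then (\ref{vy}) says that $u_{11}(y)\leq p-q$. From (\ref{vx}), (\ref{eig}) and
$|y|^{2}\geq2ry_{1}-r^{2}$ we get
\[
\lambda_{1}+\tau_{1}\geq2\lambda_{1}-\omega''(r)
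\geq\frac{2\varepsilon}{s}+\frac{\varepsilon r}{s^{2}}+\frac{2a|y|^{2}}{r}
\geq p+q.
\]
By (\ref{loc}), $\varepsilon/s>3a\geq1+2a$ and $\varepsilon/s^{2}>4a$. It
follows that
\[
\frac{\varepsilon r}{2s^{2}}\leq q\leq\frac{\varepsilon}{s},\qquad
1+|p|+q\leq1+2a+\frac{3\varepsilon}{s}\leq\frac{4\varepsilon}{s}.
\]
So the left side of (\ref{cost}) is at least
\[
\int_{p-q}^{p+q}\frac{dt}{1+t^{2}}\geq\frac{2q}{(1+|p|+q)^{2}}
\geq\frac{\varepsilon r}{s^{2}}\cdot\frac{s^{2}}{16\varepsilon^{2}}
=\frac{r}{16\varepsilon}=2nar.
\]
This contradicts (\ref{cost}), and (\ref{claim}) is proved.

\medskip
Step 4. \emph{Conclusion.} Taking $y=0$ in (\ref{claim}), we have for all
$x\in B_{1}$
\[
u(0)-u(x)+Du(x)\cdot x\leq\omega(|x|)\leq\frac{\varepsilon}{\delta}|x|^{2}.
\]
The left side equals $\frac{1}{2}\,x\cdot D^{2}u(0)x+o(|x|^{2})$, so every
eigenvalue of $D^{2}u(0)$ is at most $2\varepsilon/\delta$. By (\ref{pair}),
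the same bound holds for their absolute values. Therefore
\[
|D^{2}u(0)|\leq\sqrt{n}\,\frac{2\varepsilon}{\delta}=6\sqrt{n}\,a\,e^{8na^{2}}
\leq C(n)\exp\Big[C(n)\sup_{B_{1}}|Du|^{2}\Big],
\]
which is the assertion of Theorem \ref{Thess}.\qed

\section{Proof of Theorem \ref{Tgrad}}

We make the same reductions as in Section 3, and we may assume that
$M=\osc_{B_{1}}u>0$. With $L=9nM$, consider
\[
\Psi(x,y)=u(y)-u(x)-Lr(1-r)-4M|y|^{2}
\quad\text{for }|y|\leq\tfrac{1}{2},\ \ r=|y-x|\leq\tfrac{1}{2}.
\]
It is enough to show that $\Psi\leq0$, for then $u(0)-u(x)\leq L|x|$ near the
origin, and $|Du(0)|\leq L$. We have $\Psi\leq0$ where $r=0$, $r=1/2$ or
$|y|=1/2$. Suppose then that $\Psi$ has a positive maximum at an interior point
$(x,y)$ with $x\neq y$. Set
\[
\nu=\frac{y-x}{r},\qquad S=I-2\nu\otimes\nu,\qquad
P=2L\,\nu\otimes\nu-8MI,\qquad A_{t}=D^{2}u(y)+tP.
\]

Along the line through $(x,y)$ with direction $(S\xi,\xi)$, the distance
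between the two points is $r+2t\,\xi\cdot\nu$. The second derivative test for
all $\xi\in\mathbb{R}^{n}$ gives
\[
S\,D^{2}u(x)\,S\geq D^{2}u(y)+8L\,\nu\otimes\nu-8MI\geq A_{1}.
\]
As $S$ is a reflection and $F$ is monotone by (\ref{lin}), we obtain
\begin{equation}
F(A_{1})\leq\Theta=F(A_{0}).\label{down}
\end{equation}

The test in the direction $(0,\nu)$ gives $\nu\cdot A_{1}\nu\leq0$. Hence
$\nu\cdot A_{t}\nu<0$ for $0\leq t<1$. Take such a $t$ with
$F(A_{t})\geq\Theta$, and diagonalize $A_{t}$, with eigenvalues
$\mu_{1}\geq\dots\geq\mu_{n}$. By (\ref{pair}), $\mu_{i}\geq|\mu_{n}|$ for
$i<n$. Thus
\[
0>\sum_{i=1}^{n}\mu_{i}\nu_{i}^{2}\geq|\mu_{n}|(1-2\nu_{n}^{2}),
\]
so $\nu_{n}^{2}>1/2$. Now (\ref{lin}) shows that
\[
\frac{d}{dt}F(A_{t})=\sum_{i=1}^{n}\frac{2L\nu_{i}^{2}-8M}{1+\mu_{i}^{2}}
\geq\frac{L-8nM}{1+\mu_{n}^{2}}>0.
\]
The function $F(A_{t})$ starts at $\Theta$, and on $[0,1)$ its derivative is
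positive whenever its value is at least $\Theta$. It is therefore strictly
increasing on $[0,1]$, contrary to (\ref{down}). Theorem \ref{Tgrad}
follows.\qed

\end{document}
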